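\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Question*}{Question}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\La{\Lambda}\def\Ga{\Gamma}\def\vf{\varphi}
\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}\def\cQ{\mathcal{Q}}\def\cA{\mathcal{A}}\def\cZ{\mathcal{Z}}
\def\fD{\mathfrak{D}}\def\be{\mathbf{e}}
\def\diff{\operatorname{Diff}}\def\dist{\operatorname{dist}}

\begin{document}
\title{Periodic measures on isolated partially hyperbolic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
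We consider a robustly isolated chain recurrence class which is partially hyperbolic, with a center that splits into any number of line bundles. We prove that, $C^1$-open and densely, every non-hyperbolic ergodic measure on the class is a limit of periodic measures of both neighboring indices. The closure of the set of ergodic measures is a chain of convex sets, one for each index, and two consecutive ones meet exactly along the closure of the corresponding non-hyperbolic ergodic measures.

Bonatti and Zhang proved this when the class is the whole manifold, the center is one dimensional and both strong foliations are minimal. Our result applies to attractors, to classes of saddle type, and open and densely to all tame diffeomorphisms far from homoclinic tangencies. Minimality is replaced by a perturbation theorem: the points whose strong unstable manifold misses the stable manifolds of the center-contracting saddles can be made uniformly expanding along the center.
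\end{abstract}
\maketitle

\section{Introduction}
\subsection{General setting}

On a hyperbolic basic set, periodic measures are dense among invariant measures \cite{S}. Two weaker statements survive without hyperbolicity. A hyperbolic ergodic measure is a limit of periodic measures if the diffeomorphism is $C^{1+\alpha}$ \cite{K}, or if its stable and unstable bundles form a dominated splitting \cite{C}. For a $C^1$-generic diffeomorphism, every ergodic measure is such a limit \cite{M1,ABC}. Non-hyperbolic ergodic measures exist on large open sets of diffeomorphisms \cite{BBD}, and neither statement says whether they can be approximated throughout an \emph{open} set.

Bonatti and Zhang \cite[Theorem A]{BZ} settled this for partially hyperbolic diffeomorphisms with one dimensional center, saddles of both indices, and two robustly minimal strong foliations. They showed that, open and densely, the closure of the ergodic measures consists of two convex sets whose intersection is the closure of the non-hyperbolic ergodic measures. They also obtained partial results near a special robust cycle and for Ma\~n\'e's example. D\'iaz, Gelfert and Rams \cite{DGR} proved approximation results for step skew products. With minimal foliations, approximation in entropy is due to D\'iaz, Gelfert and Santiago \cite{DGS} and to Yang and Zhang \cite{YZ}. Recently Crovisier and Potrie \cite{CP} proved that both strong foliations are minimal, open and densely, for non-Anosov robustly transitive partially hyperbolic diffeomorphisms with one dimensional center. The preceding results therefore extend to that setting.

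In these works minimality is what connects an arbitrary orbit to a fixed hyperbolic set. This tool is missing in two natural situations.
\begin{itemize}
\item If the class is not the whole manifold, strong leaves may leave it. In the examples of \cite{BCGP}, a robustly isolated class with one dimensional center meets some strong leaves in a single point, and it fails to be transitive for a dense set of diffeomorphisms.
\item If there are several center bundles, the unstable manifolds of a non-hyperbolic measure are in general not leaves of any invariant foliation.
\end{itemize}
We prove that the conclusions of \cite[Theorem A]{BZ}, together with approximation in entropy, hold in both situations, with no assumption on strong leaves.

\section{Precise statement of the results}

\subsection{Isolated partially hyperbolic classes}
Let $M$ be a closed manifold, and let $\cU\subset\diff^1(M)$ and $U\subset M$ be open sets. We say that $(\cU,U)$ defines an \emph{isolated partially hyperbolic class} if, for every $f\in\cU$:
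\begin{itemize}
\item the set $\La_f=\bigcap_{n\in\Z}f^n(\overline U)$ is contained in $U$ and is a chain recurrence class;
\item there is a dominated splitting, with dimensions independent of $f$,
$$T_{\La_f}M=E_0\oplus E_1\oplus\dots\oplus E_k\oplus E_{k+1},\qquad k\geq1,$$
where $E_0$ is uniformly contracted, $E_{k+1}$ is uniformly expanded, and $E_1,\dots,E_k$ are one dimensional;
\item $\La_f$ contains hyperbolic periodic orbits of stable dimensions $\dim E_0$ and $\dim E_0+k$.
\end{itemize}
The last item is only a normalization of the splitting, see Section~\ref{s.tame}. No orientability or integrability of the center is assumed. We write $F_j=E_{j+1}\oplus\dots\oplus E_{k+1}$.

\subsection{Center Lyapunov exponents and type of a measure}
For an invariant probability measure $\mu$ on $\La_f$ and $1\le j\le k$, let
$$\lambda_j(\mu)=\int\log\|Df|_{E_j}\|\,d\mu .$$
These functions are continuous and $\lambda_1<\dots<\lambda_k$. A hyperbolic ergodic measure, periodic orbit or basic set has \emph{type $j$}, where $0\le j\le k$, if its unstable bundle is $F_j$. We denote by $\cM_j(f)$ the set of hyperbolic ergodic measures of type $j$ on $\La_f$, and by $\cM_{Per,j}(f)$ the periodic ones among them. We denote by $\cM^*_j(f)$ the set of ergodic measures on $\La_f$ with $\lambda_j=0$. Every ergodic measure on $\La_f$ lies in exactly one of $\cM_0,\cM_1^*,\cM_1,\dots,\cM_k^*,\cM_k$. Closures are taken in the weak$*$ topology.

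\subsection{Main results}

\begin{mainthm}\label{thmA}
Let $(\cU,U)$ define an isolated partially hyperbolic class. There is a $C^1$-open and dense subset of $\cU$ whose elements $f$ have the following properties.
\begin{enumerate}
\item For $0\le j\le k$, the set $\overline{\cM_j(f)}=\overline{\cM_{Per,j}(f)}$ is convex. For $1\le j\le k$,
\begin{align*}
\overline{\cM^*_j(f)}&=\overline{\cM_{j-1}(f)}\cap\{\lambda_j=0\}=\overline{\cM_{j}(f)}\cap\{\lambda_j=0\}\\
&=\overline{\cM_{j-1}(f)}\cap\overline{\cM_{j}(f)}.
\end{align*}
Thus $\overline{\cM^*_j(f)}$ is convex, and every ergodic measure on $\La_f$ is a limit of hyperbolic periodic measures.
\item For $1\le j\le k$ there are basic sets $\Ga_j,\Ga_j'\subset\La_f$, of types $j-1$ and $j$, with the following property. For every $\mu\in\overline{\cM_j(f)}$ (resp.\ $\mu\in\overline{\cM_{j-1}(f)}$) there is an invariant measure $\xi$ on $\Ga_j$ (resp.\ on $\Ga'_j$) such that the segment $[\mu,\xi]$ lies in the closure of the periodic measures.
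\item Every $\mu\in\cM_j^*(f)$ is the limit of a sequence $\mu_n\in\cM_{j-1}(f)$ whose entropies satisfy $\liminf h(\mu_n)\ge h(\mu)$. It is also the limit of such a sequence in $\cM_j(f)$.
\end{enumerate}
\end{mainthm}

Theorem A of \cite{BZ} consists of items (1) and (2) in the case where $U=M$, $k=1$ and both strong foliations are robustly minimal. Our substitute for minimality is the next result.

\begin{mainthm}\label{thmB}
In the same setting, every $f$ in a $C^1$-open and dense subset of $\cU$ has the following properties.
\begin{enumerate}
\item Any two hyperbolic periodic orbits of the same type in $\La_f$ are homoclinically related.
\item Let $\mu\in\cM_j^*(f)$, and let $p,q\subset\La_f$ be hyperbolic periodic orbits of types $j-1$ and $j$. For $\mu$-almost every $x$, the unstable manifold of $x$ meets $W^s(q)$ transversely, and the stable manifold of $x$ meets $W^u(p)$ transversely.
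\end{enumerate}
\end{mainthm}

A diffeomorphism is \emph{tame} if each of its chain recurrence classes is robustly isolated. Robustly transitive diffeomorphisms are tame.

\begin{maincor}\label{corC}
Consider the open set of tame diffeomorphisms which are not $C^1$-limits of diffeomorphisms with a homoclinic tangency. On an open and dense subset of it:
\begin{itemize}
\item every ergodic measure is a limit of hyperbolic periodic measures;
\item the closure of the ergodic measures, and the closure of the non-hyperbolic ones, are finite unions of convex sets;
\item the homoclinic relation has finitely many equivalence classes.
\end{itemize}
\end{maincor}

We do not remove the isolation hypothesis. Bonatti's finiteness conjecture \cite{B}, combined with Corollary~\ref{corC}, would give a positive answer to the following question.

\begin{Question*}
Do the conclusions of Corollary~\ref{corC} hold open and densely far from homoclinic tangencies, without assuming tameness?
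\end{Question*}

\subsection{The method}
Suppose that $k=1$. Let $B$ be the set of points of the class whose strong unstable leaf meets no stable manifold of a center-contracting saddle. This set can be robustly non-empty \cite{BCGP}. We show that after a perturbation it is uniformly expanding along the center (Proposition~\ref{p.main}), so that it carries no non-hyperbolic measure. The statement is modeled on Ma\~n\'e's theorem for one dimensional maps \cite{M2}.

Near the weakly expanding part of $B$, the perturbation cuts the center direction into strongly contracted \emph{basins} and thin, strongly expanded \emph{walls}. We arrange that a leaf which enters one basin contains a point that is contracted forever. An orbit of $B$ can then only cross walls. The size of the basins is given by a function defined through a variational problem, in the spirit of the sub-actions of ergodic optimization. As in Pugh's closing lemma \cite{P}, the perturbation is spread over many iterates; for this we use the topological towers of Bonatti and Crovisier \cite{BC}.

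The passage from Theorem~\ref{thmB} to Theorem~\ref{thmA} follows the strategy of \cite{BZ}, which combines flip-flop configurations with the Liao--Gan shadowing lemma. The entropy count follows \cite{K,DGS,YZ}.

\section{Preliminaries}

It suffices to prove that each non-empty open subset of $\cU$ contains a non-empty open set where the conclusions hold. We therefore shrink $\cU$ freely. We write $S_n\psi=\sum_{i<n}\psi\circ f^i$.

\subsection{Filtrations, cones and metrics}\label{ss.metric}
By Conley's theory, we may replace $U$ by a small neighborhood of the class such that, for every $g\in\cU$, an orbit which leaves $U$ never returns. We may also assume that on a neighborhood of $\overline U$ there are cone fields $\cC_k\subset\dots\subset\cC_0$ around $F_k,\dots,F_0$, strictly invariant for all $g\in\cU$.

By \cite{Go}, each $f\in\cU$ has a continuous Riemannian metric for which the bundles are orthogonal and the functions
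$$\vf_j=\log\|Df|_{E_j}\|\quad(0\le j\le k),\qquad \vf_{k+1}=-\log\|(Df|_{E_{k+1}})^{-1}\|$$
satisfy $\vf_0<\dots<\vf_{k+1}$ and $\vf_0<0<\vf_{k+1}$. If the norm of $E_j$ is multiplied by $e^h$, where $h=\frac1N\sum_{n<N}S_n\vf_j$, then $\vf_j$ is replaced by
\begin{equation}\label{e.average}
\vf_j+h\circ f-h=\tfrac1N S_N\vf_j .
\end{equation}
Doing this for all bundles preserves the inequalities above. In this way, uniform contraction or expansion on a given compact invariant set can be assumed to hold in one step.

\subsection{Strong unstable manifolds}\label{ss.unstable}
Suppose that the backward $g$-orbit of $x$ stays in $\overline U$. Let $\cW_j(x)$ be the set of points $y$ such that $\dist(g^{-n}x,g^{-n}y)\to0$ and $\exp^{-1}_{g^{-n}x}(g^{-n}y)\in\cC_j$ for all large $n$. Clearly $\cW_{j+1}(x)\subset\cW_j(x)$. We use two standard consequences of the graph transform; see \cite{HPS} and \cite[Section 8]{ABC}.

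\smallskip\noindent(U1) \emph{The uniform case.} Suppose that $F_j$ is uniformly expanded on the maximal $f$-invariant set of a compact set $K\subset\overline U$. Let $g$ lie in a small $C^1$-neighborhood $\cV$ of $f$, and let $x$ have its backward $g$-orbit in $K$. Then $\cW_j(x)$ is the strong unstable manifold of $x$ of dimension $\dim F_j$, and $\cW_j(y)=\cW_j(x)$ for $y\in\cW_j(x)\cap U$. It is the union of the sets $g^nW_{loc}(g^{-n}x)$, where the local manifolds are discs of uniform size which depend continuously on $(g,x)$ in the $C^1$ topology.

If $g_n\in\cV$ tends to $f$ only in the $C^0$ topology and $x_n\to x$, the local manifolds still converge in the $C^0$ topology. Indeed, any limit is a Lipschitz disc whose backward $f$-iterates shrink and have their chords in the cone, and this characterizes the local manifold.

\smallskip\noindent(U2) \emph{The non-uniform case.} For $c>0$, let $P^u$ be the compact set of $x\in\La_f$ such that $S_n\vf_{j+1}(f^{-n}x)\ge cn$ for all $n\geq1$. Its points have local unstable manifolds $W^u_{loc}(x)$ tangent to $F_j(x)$, of uniform size and continuous in $x$. Let $\Delta$ be a disc of dimension $\dim F_j$ and of fixed small radius, tangent to $\cC_j$, whose center $y$ has an orbit close and exponentially asymptotic to that of $x$. If $f^nx\in P^u$ and $n$ is large, then $f^n\Delta$ contains a disc around $f^ny$ which is $C^1$-close to $W^u_{loc}(f^nx)$ and whose $n$ backward iterates shrink exponentially. These estimates are uniform.

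If $\mu$ is ergodic and $\int\vf_{j+1}\,d\mu>c$, then $\mu(P^u)>0$. For $\mu$-almost every $x$, the set $\cW_j(x)$ is the union of the $f^nW^u_{loc}(f^{-n}x)$ with $f^{-n}x\in P^u$. For $\mu\in\cM_j^*$, this is the unstable manifold in Theorem~\ref{thmB}. The set $P^s$ and the stable manifolds are defined using $f^{-1}$.

\subsection{Shadowing lemma}
An orbit segment $x,\dots,f^nx$ in $\La_f$ is \emph{$c$-quasi-hyperbolic of type $j$} if
$$S_l\vf_j(x)\le-cl\quad\text{and}\quad S_l\vf_{j+1}(f^{n-l}x)\ge cl\qquad\text{for }1\le l\le n.$$

\begin{lemma}[Liao, Gan \cite{G}]\label{l.shadow}
For all $c,\delta>0$ there is $\delta'>0$ such that every bi-infinite sequence of $c$-quasi-hyperbolic segments of type $j$, with jumps smaller than $\delta'$, is $\delta$-shadowed by an orbit. If the sequence is periodic, the orbit can be taken periodic.
\end{lemma}

By \cite[Proposition 1.4]{C}, a measure in $\cM_j(f)$ is a limit of periodic measures of type $j$ whose supports converge to its support. These orbits lie in $U$, so
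\begin{equation}\label{e.per}
\overline{\cM_j(f)}=\overline{\cM_{Per,j}(f)}\qquad\text{for all }f\in\cU.
\end{equation}

\subsection{Generic properties and flip-flop configurations}\label{ss.flip}
By the Kupka--Smale theorem and \cite{BC,ABCDW}, every $f$ in a residual subset of $\cU$ has the following properties. All periodic orbits are hyperbolic, and all types $0,\dots,k$ occur. The set $\La_f$ is the homoclinic class of each of its periodic orbits, and two such orbits of the same type are homoclinically related. We call such an $f$ \emph{generic}.

Bochi, Bonatti and D\'iaz \cite[Sections 3--5]{BBD} proved that a class which robustly contains saddles of different indices contains, open and densely, a split flip-flop configuration for each pair of consecutive indices in between; see also \cite[Section 3]{BZ}. We use only the following consequence.

\begin{proposition}[\cite{BBD}]\label{p.flip}
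For $f$ in an open and dense subset of $\cU$ and $1\le j\le k$, there are a basic set $\Ga_j\subset\La_f$ of type $j-1$, a periodic orbit $q_j\subset\La_f$ of type $j$, and a $C^1$-open family $\fD_j$ of discs of dimension $\dim F_j$, such that:
\begin{enumerate}
\item the discs of $\fD_j$ lie in a compact set whose maximal invariant set is $\Ga_j$, and the image of each of them contains a disc of $\fD_j$;
\item $W^u(q_j)$ contains a disc of $\fD_j$;
\item a fixed compact part of $W^s(q_j)$ meets all the discs of $\fD_j$.
\end{enumerate}
These properties persist for the continuations of $\Ga_j$ and $q_j$.
\end{proposition}

By (1), each disc of $\fD_j$ contains a point whose forward orbit converges to $\Ga_j$, uniformly in the disc. We let $q_0$ be a periodic orbit in $\Ga_1$. Restricting to a neighborhood of a generic diffeomorphism, we assume that Proposition~\ref{p.flip} holds on $\cU$ for both $f$ and $f^{-1}$, and that all the resulting orbits and basic sets of the same type are homoclinically related.

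\subsection{Towers}
We need a version of the towers of \cite{BC} for homeomorphisms (compare \cite{Gu}), with a linear bound on the return time. We include the proof, which follows theirs.

\begin{lemma}\label{l.tower}
Let $T$ be a homeomorphism without periodic points of a compact subset $X$ of a $D$-dimensional manifold, and suppose that $T$ lifts to an automorphism of a line bundle over $X$. For every $L\ge2$ there are a compact set $Z\subset X$ and an orientation of the bundle over $Z$ such that:
\begin{enumerate}
\item $Z\cap T^iZ=\emptyset$ for $1\le i\le L$;
\item for every $x\in X$ and every non-zero vector $v$ over $x$, there is $1\le i\le 8(D+1)L$ such that $T^ix\in Z$ and the $i$-th image of $v$ is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=2L+1$ and $n=(D+1)(2\ell+1)$. Call a set \emph{good} if its closure is disjoint from its first $\ell$ images and the bundle is orientable over this closure. A small neighborhood of a good set is good.

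A good set lies in a good open set whose boundary is met at most $D$ times by any orbit segment of length $n$. To see this, take a continuous function $\psi$ equal to $1$ on the set and to $-1$ outside a good neighborhood. Fix times $0\le i_0<\dots<i_D<n$ and a compact set $C$ whose first $n$ iterates are disjoint. By smooth approximation and Sard's theorem, the map $(\psi\circ T^{i_0},\dots,\psi\circ T^{i_D})\colon C\to\R^{D+1}$ can be perturbed so as to omit $0$. By Tietze's theorem this perturbation comes from a small perturbation of $\psi$. Omitting $0$ is an open condition, so finitely many perturbations take care of all choices of times and of a finite cover of $X$ by such sets $C$. Now take $\{\psi>0\}$.

Cover $X$ by finitely many compact sets $C$ as above, over which the bundle is orientable. We treat them in turn, enlarging a good open set $G$, initially empty, so that each point of $C$ visits $G$ at some time in $[0,n)$. First give $\partial G$ the property just proved. Let $R\subset C$ be the compact set of points which do not visit $G$ during $[0,n)$. Divide $[0,n)$ into $D+1$ blocks of length $2\ell+1$, with midpoints $c_0,\dots,c_D$. Each point of $R$ avoids $\overline G$ during a whole block. Hence $R$ is a union of compact sets $R_a$ such that $T^iR_a\cap\overline G=\emptyset$ for $|i-c_a|\le\ell$. The disjoint union of $\overline G$ and of the sets $T^{c_a}R_a$ is good, and we replace $G$ by a small neighborhood of it.

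At the end, let $Z=\overline G\cup T^{L+1}\overline G$. Orient the bundle over $\overline G$, and put the opposite of the image orientation over $T^{L+1}\overline G$. Item (1) is clear, and item (2) follows from $n+L+1\le8(D+1)L$.
\end{proof}

\section{Connecting unstable manifolds to saddles: proof of Theorem~\ref{thmB}}

\subsection{The induction}
For $0\le j\le k+1$, we say that a non-empty open set $\cV\subset\cU$ satisfies $(H_j)$ if there are an open set $O_j\subset U$ and a finite set $\cQ_j$ of hyperbolic periodic orbits of types at least $j$, with continuations on $\cV$, such that for every $g\in\cV$:
\begin{itemize}
\item[(a)] $F_{j-1}$ is uniformly expanded on the maximal invariant set of $\overline U\setminus O_j$ (for $j=0$, this set is required to be empty);
\item[(b)] if $x\in O_j$ has its backward orbit in $U$, then $\cW_j(x)$ meets $W^s(q)$ for some $q\in\cQ_j$.
\end{itemize}
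Property $(H_{k+1})$ holds with $O_{k+1}=\emptyset$. We now assume that $\cV$ satisfies $(H_{j+1})$, and we look for an open subset satisfying $(H_j)$.

Write $O=O_{j+1}$. Fix a generic $f\in\cV$, and shrink $\cV$ around $f$ so that (U1) applies with $K=\overline U\setminus O$. For $g\in\cV$, let $X_g$ be the maximal invariant set of $\overline U\setminus O$. We call the manifolds $\cW_j(x)$, $x\in X_g$, \emph{leaves}. A leaf \emph{escapes} if one of its iterates meets $O$, or meets the stable manifold of a hyperbolic periodic orbit of type $j$ in $\La_g$. Define
$$B_g=\{x\in X_g:\ \cW_j(x)\text{ does not escape}\},\qquad A_g=\bigcup_{x\in B_g}\cW_j(x).$$
Both sets are invariant. The backward orbit of a point of $A_g\cap U$ stays in $U\setminus O$, and $A_g\cap\La_g=B_g$.

\begin{lemma}\label{l.B}
\begin{enumerate}
\item The set $B_g$ is compact.
\item If $j\geq1$, every invariant measure on $B_g$ has $\lambda_j\ge0$.
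\item Let $g_n\in\cV$ coincide with $f$ on a fixed neighborhood of $q_j$ and tend to $f$ in the $C^0$ topology. If $x_n\in A_{g_n}$ and $x_n\to x\in\La_f$, then $x\in B_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An intersection point of a leaf with a stable manifold of type $j$ lies in $\La_g$. The two tangent spaces there are $F_j$ and $E_0\oplus\dots\oplus E_j$, so the intersection is transverse. By (U1), escaping is therefore an open condition.

(2) Let $\mu$ be an ergodic measure on $X_g$ with $\lambda_j(\mu)<0$. Choose the metric so that $\vf_{j+1}>0$ on $X_g$. For small $c>0$, the points such that $S_n\vf_j\le-cn$ for all $n$ form a set of positive measure. Take a recurrent point $x$ in this set. Its close returns give quasi-hyperbolic segments, and Lemma~\ref{l.shadow} gives periodic points of type $j$ converging to $x$. They satisfy $S_n\vf_j\le-cn/2$ for all $n$, so their stable manifolds have uniform size and meet the leaf of $x$. Hence $\mu(B_g)<1$.

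(3) Since $O$ is open, $x\in X_f$. Suppose that its leaf escapes. All orbits of type $j$ are homoclinically related to $q_j$ for $f$. So some iterate of the leaf meets $O$, or crosses transversely a local stable manifold of $q_j$ on which $g_n=f$. Both conditions persist under $C^0$-small changes of a compact piece of the leaf. By (U1), the leaf of $x_n$ escapes for large $n$, a contradiction.
\end{proof}

The next statement is the main step of the paper. It is proved in Section~\ref{s.pert}.

\begin{proposition}\label{p.main}
If $j\ge1$, there is $g\in\cV$ such that $E_j$ is uniformly expanded on $B_g$.
\end{proposition}

If $j=0$ we take $g=f$, and then $B_g=\emptyset$. Indeed, $W^s(q_0)\cap\La_f$ is dense in $\La_f$, and through each of its points passes a strong stable disc of uniform size contained in $W^s(q_0)$.

We deduce $(H_j)$ near $g$. Let $G$ be an open neighborhood of $B_g$, empty if $j=0$, such that $E_j$ is uniformly expanded on the maximal invariant set of $X_g\cap\overline G$. The leaf of each point of the compact set $X_g\setminus G$ escapes. By (U1) and transversality, we can cover this set by finitely many open subsets of $U$, and choose finitely many periodic orbits of type $j$, with the following property. If $g'$ is close to $g$, and $x$ lies in one of these open sets and has its backward $g'$-orbit in $U\setminus O$, then an iterate of $\cW_j(x)$ meets $O$ or the stable manifold of one of the chosen orbits.

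Add these open sets to $O$ to form $O_j$, and add these orbits to $\cQ_{j+1}$ to form $\cQ_j$. Property (a) holds for $g$, hence near $g$. For (b), if the backward orbit of $x$ meets $O$, apply $(H_{j+1})$ at that visit. Otherwise use the preceding paragraph. If an iterate of the leaf meets $O$ at a point $y$, apply $(H_{j+1})$ at $y$ and use $\cW_{j+1}(y)\subset\cW_j(y)$. This proves $(H_j)$ on a neighborhood of $g$.

\subsection{End of the proof of Theorem~\ref{thmB}}
By induction we obtain an open set on which all the $(H_j)$ hold, and then a smaller one on which they also hold for the inverses. We restrict further to a neighborhood of a generic diffeomorphism, so that each of the finitely many orbits involved is homoclinically related to the orbit $q_l$ of its type. Let $f$ belong to this open set.

\begin{lemma}\label{l.chain}
Let $\Delta\subset U$ be an open disc of dimension $\dim F_j$ tangent to $\cC_j$. If $\Delta$ meets $W^s(q)$ for some $q\in\cQ_j$, then it meets $W^s(q_j)$ transversely.
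\end{lemma}

\begin{proof}
Any intersection of $\Delta$ with a stable manifold of a hyperbolic subset of $\La_f$ of type at least $j$ is transverse, since the iterates of $T\Delta$ converge to $F_j$. Hence $\Delta$ crosses $W^s(q_l)$, where $l\ge j$ is the type of $q$. Suppose that $l>j$. By the inclination lemma, an iterate of $\Delta$ contains a disc of $\fD_l$. So $\Delta$ meets the stable manifold of a point of $\Ga_l$, transversely. It therefore crosses the stable manifold of a periodic orbit of $\Ga_l$, and hence $W^s(q_{l-1})$. We conclude by induction on $l$.
\end{proof}

Let $\mu$ belong to $\cM_j^*(f)$ or to $\cM_{Per,j}(f)$. By (a), almost every orbit meets $O_j$. By (b), for almost every $x$ the unstable manifold $\cW_j(x)$ meets $W^s(q)$ for some $q\in\cQ_j$. By Lemma~\ref{l.chain}, it crosses $W^s(q_j)$. Applied to periodic measures, for $f$ and $f^{-1}$, this shows that every hyperbolic periodic orbit of type $j$ is homoclinically related to $q_j$. This is item (1). Applied to $\cM_j^*(f)$, it gives item (2), by item (1) and the inclination lemma.\qed

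\section{Basins and walls: proof of Proposition~\ref{p.main}}\label{s.pert}

We may assume that $B_f\ne\emptyset$. We construct $g=f\circ\Psi$, where $\Psi$ is $\varepsilon$-close to the identity in the $C^1$ topology. Here $\varepsilon>0$ is so small that any such $g$ lies in $\cV$ and that its splitting is dominated in one step for the metric of $f$.

\subsection{Constants and conventions}\label{ss.const}
Write $v=v^s+v^c+v^u$ according to the splitting $(E_0\oplus\dots\oplus E_{j-1})\oplus E_j\oplus F_j$ of $f$. Fix $\lambda<1<b$ such that, on $\La_f$, the ratio $e^{-\vf_j}\|Df\,v\|/\|v\|$ lies in $(b^{-1},\lambda)$ when $v=v^s$, and in $(\lambda^{-1},b)$ when $v=v^u$. Set
$$D=\dim M+1,\qquad P=8(D+1),\qquad m=10^{5D},\qquad t=(1000Pm)^{-1}.$$
Fix an integer $L\ge2$ such that
\begin{equation}\label{e.L}
8\lambda^L\le t^5\qquad\text{and}\qquad 10\,t^{-3}L^{-1}<\varepsilon,
\end{equation}
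and let $L'=PL$.

The periodic orbits of $f$ are hyperbolic, so there are countably many, and the sums of $\vf_j$ along them are non-zero. Choose $\varpi>0$ such that none of these sums is a rational multiple of $\varpi$. Then
$$T(x,\tau)=(fx,\tau+\vf_j(x))$$
has no periodic point on $B_f\times\R/\varpi\Z$. Let $Z$ be given by Lemma~\ref{l.tower} for $T$ and the bundle $E_j$.

Next take a small $\kappa>0$ and let $\eta=\kappa^2$. By Lemma~\ref{l.B}(2) and \eqref{e.average}, there is a continuous function $h$ such that $\vf=\vf_j+h\circ f-h$ satisfies $\vf>-\eta$ on $B_f$ and $|\vf|\le\max|\vf_j|$ on $\La_f$. We use the norm
$$|v|=e^{h(x)}\big(\|v^c\|+b^{-L}\|v^s\|+b^{-L}\|v^u\|\big),\qquad v\in T_xM .$$
We extend the splitting continuously to a neighborhood of $\La_f$, and the functions and the norm to $M$. In this section $\dist$ is the length distance of $|\cdot|$.

Finally, let $Q\subset U$ be a small compact neighborhood of $B_f$, disjoint from $q_j$, on which $\vf\ge-\eta$. Let $Q'$ be an open neighborhood of $B_f$ with $\overline{Q'}\cup f(\overline{Q'})\subset\operatorname{int}Q$, and let $r>0$ be small.

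The constants in $O(\cdot)$ may depend on everything chosen before $\kappa$, but not on $\kappa$, $Q$ or $r$. The number $\kappa$ is small compared with these constants. We write $o(1)$ for a quantity which, \emph{for fixed $\kappa$}, is uniformly as small as we wish when $Q$, and then $r$, are small enough. Before choosing $r$ we fix, near $\La_f$, a smooth field $\pm\be$ of pairs of opposite vectors which is $o(1)$-close to the unit vectors of $E_j$.

For $y\in Q$ and $0<\rho\le r$, the \emph{chart at $y$ with unit $\rho$} assigns to $x$ the three components $(s,c,u)$ of $\rho^{-1}\exp_y^{-1}x$. Consider balls whose radius in this chart is bounded independently of $Q$ and $r$. On such balls, $f$ and the changes of chart are $o(1)$-close in the $C^1$ topology to affine maps which preserve the three factors. If the unit is kept fixed, the changes of chart are almost isometric. The map $f$ multiplies $c$-lengths by $e^{\vf(y)}$, $s$-lengths by less than $\lambda e^{\vf(y)}$, and $u$-lengths by more than $\lambda^{-1}e^{\vf(y)}$. All this follows from uniform continuity.

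\subsection{The scale function}
The size of the basins has to follow the center derivative along chosen orbits, and it has to be almost the same at nearby points. The following lemma reconciles these two requirements.

\begin{lemma}\label{l.scale}
There are a $\kappa$-Lipschitz function $V\colon M\to[0,r]$, a finite set $Y_1\subset Q\cap\{V>0\}$ and a map $\sigma\colon Y_1\cap Q'\to Y_1$ such that:
\begin{enumerate}
\item $V(x)\ge\min\{r,\,e^{\eta-\vf(x)}V(fx)\}$ for all $x\in Q$;
\item if the forward orbit of $x$ stays in $Q$ and $S_n\vf(x)\le\eta n$ for all $n$, then $V(x)=r$;
\item every point of $\{V=r\}$ is within $\kappa r$ of $Y_1$, and every point of $Y_1$ starts an infinite $(r/\kappa)$-pseudo-orbit in $Q$;
\item $\dist(fy,\sigma y)=O(\kappa)V(y)$ and $V(\sigma y)=e^{\vf(y)+O(\kappa)}V(y)$ for $y\in Y_1\cap Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a sequence $(y_n,\rho_n)_{n\ge0}$ in $Q\times[0,r]$ \emph{admissible} if
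$$\rho_n\le e^{\eta-\vf(y_n)}\big(\rho_{n+1}-\kappa\dist(fy_n,y_{n+1})\big)\qquad\text{for all }n .$$
Then $(y_n)$ is an $(r/\kappa)$-pseudo-orbit. Let $\cA$ be the compact set of first terms of admissible sequences, and define
\begin{align*}
V(x)&=\max\big(\{0\}\cup\{\rho-\kappa\dist(x,y):(y,\rho)\in\cA\}\big),\\
\Sigma&=\{y: V(y)>0\text{ and }(y,V(y))\in\cA\}.
\end{align*}
The function $V$ is $\kappa$-Lipschitz. If $V(x)>0$, a maximizing pair therefore satisfies $V(y)=\rho$, so that $y\in\Sigma$. In particular $\{V=r\}\subset\Sigma$. Adding a term at the beginning of an admissible sequence gives (1). Deleting the first term shows that equality holds in (1) on $\Sigma$. The sequence $(f^nx,\,re^{S_n\vf(x)-\eta n})$ gives (2).

For $y\in\Sigma$ we have $V(fy)>0$. Choose a \emph{successor} $y'\in\Sigma$ with $V(fy)=V(y')-\kappa\dist(fy,y')$, and let $\rho=V(y')$. We claim that if $y\in Q'$, then
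\begin{equation}\label{e.succ}
\dist(fy,y')\le3\kappa\rho\qquad\text{and}\qquad V(y)=e^{-\vf(y)+O(\eta)}\rho .
\end{equation}

Suppose first that $V(y)\ge re^{-\eta}$. Then $V(fy)\ge e^{\vf(y)-\eta}V(y)\ge\rho e^{-3\eta}$, so $\kappa\dist(fy,y')\le3\eta\rho$. Moreover $\rho e^{-\vf(y)-2\eta}\le\rho e^{-\eta}\le V(y)\le\rho e^{\eta-\vf(y)}$. This gives \eqref{e.succ}.

Suppose now that $V(y)<re^{-\eta}$, so that $V(y)=e^{\eta-\vf(y)}V(fy)$. Let $v=\exp_{fy}^{-1}y'$; its length is at most $2\rho/\kappa$. It suffices to show that $|v|=o(\rho)$. Put $p_\theta=\exp_{fy}(\theta(v^c+v^u))$ for $0\le\theta\le1$. The norm is a sum, so the broken path from $fy$ to $p_1$ and then to $y'$ has length $\dist(fy,y')+o(\rho)$. Hence $V$ increases along it at the maximal rate, up to $o(\rho)$:
\begin{equation}\label{e.rate}
V(p_\theta)=V(fy)+\kappa\theta|v^c+v^u|+o(\rho),\qquad V(p_1)=\rho-\kappa|v^s|+o(\rho).
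\end{equation}
Since $y'\in\Sigma$, we have $e^{\eta-\vf(y')}V(fy')\ge\rho$. Also $\dist(fp_1,fy')\le\lambda e^{\vf(y')}|v^s|+o(\rho)$. Thus (1) at $p_1$ gives $V(p_1)\ge\rho-\kappa\lambda e^\eta|v^s|-o(\rho)$. As $\lambda e^\eta<1$, comparison with \eqref{e.rate} yields $|v^s|=o(\rho)$.

Let $a=\min\{\kappa e^{-\vf(y)}|v^c+v^u|,\ \eta\rho/4\}$, and choose $\theta$ with $\kappa\theta e^{-\vf(y)}|v^c+v^u|=a$. The point $x=f^{-1}p_\theta$ lies in $Q$ and satisfies $\kappa\dist(x,y)\le a+o(\rho)$. Since $V(y)+e^\eta a\le r$, item (1) and \eqref{e.rate} give
$$V(y)+e^\eta a-o(\rho)\le V(x)\le V(y)+a+o(\rho).$$
So $a=o(\rho)$, and hence $|v^c+v^u|=o(\rho)$. This proves \eqref{e.succ}.

Every infinite sequence of successors $(y_n)$ visits $\{V>r/2\}$. Otherwise $(y_n,2V(y_n))$ would be admissible, which would give $V(y_0)\ge2V(y_0)$.

Choose a finite $\kappa r$-dense subset $Y_0$ of $\Sigma\cap\{V>r/2\}$. From each point of $Y_0$, follow the successors until they leave $Q'$ or return to $\{V>r/2\}$. Let $Y_1$ be the finite set of all points visited. For $y\in Y_1\cap Q'$ with $V(y')>r/2$, let $\sigma y$ be a point of $Y_0$ within $\kappa r$ of $y'$; the returning point $y'$ is thus replaced by $\sigma y$ and is not itself added to $Y_1$. In all other cases let $\sigma y=y'$. Items (3) and (4) follow.
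\end{proof}

From now on, lengths near $y\in Y_1$ are measured in the unit $V(y)$. At bounded distance from $y$ we have $V=(1+O(\kappa))V(y)$. By (4), in these units and along a $\sigma$-orbit of bounded length, $f$ preserves $c$-lengths up to a factor $1+O(\kappa)$. At each step it contracts $s$-lengths by $\lambda$ and expands $u$-lengths by $\lambda^{-1}$. Moreover $f^iy$ is within $O(\kappa)$ of $\sigma^iy$.

\subsection{The perturbation}
Let $\pi(y)=(y,\log V(y)-h(y))\in M\times\R/\varpi\Z$. By Lemma~\ref{l.scale}(4), $\pi(\sigma y)$ is $O(\kappa)$-close to $T(\pi y)$, for a fixed distance on this product. Fix $\zeta>0$, independent of $\kappa$, such that the $2\zeta$-neighborhood of $Z$ is disjoint from its first $L$ images and the orientation of $E_j$ extends to it.

Let $Y_2$ be the set of $y\in Y_1$ such that $\sigma^Ly$ is defined and $\pi(y)$ is within $\zeta$ of $Z$. Let $Y\subset Y_2$ be a maximal subset such that $\dist(y,y')\ge V(y)/100$ for all distinct $y,y'\in Y$. For $y\in Y$, the orientation at $\pi(y)$ makes the coordinate $c$ a real number. Points of $Y$ at bounded distance from each other have the same orientation. Let $N$ be the union of the balls of radius $100$ around the points of $Y$. On $N$ we take $\be$ to be positive.

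The two items of Lemma~\ref{l.tower} give the following properties.
\begin{itemize}
\item[(T1)] The sets $N,fN,\dots,f^LN$ are pairwise disjoint.
\item[(T2)] Let $y\in Y_1$ be such that $\sigma^{2L'}y$ is defined, and choose a center direction at $y$. There are $1\le i\le L'$ and $y'\in Y$ such that $\sigma^iy$ is within $1/50$ of $y'$, and the $i$-th image of this direction is negative at $y'$.
\end{itemize}
Indeed, if (T1) failed, some $\sigma^iy$ with $y\in Y$ and $1\le i\le L$ would be at bounded distance from some $y'\in Y$. Then $T^i\pi(y)$ would be within $\zeta$ of $\pi(y')$, contrary to the choice of $\zeta$. For (T2), apply Lemma~\ref{l.tower}(2) to a point of $B_f\times\R/\varpi\Z$ close to $\pi(y)$. At the resulting time $\sigma^iy\in Y_2$, and we use the maximality of $Y$.

\medskip\noindent\emph{Choice of the levels.} In the chart at $y\in Y$, define
$$\omega_y=c-|s|+4,$$
and let $p_{y,z}$ be the point with coordinates $(0,z,0)$. If $\sigma^{L'}y$ is defined, we choose $z_y\in[1,2]$ such that $p_y=p_{y,z_y}$ satisfies
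\begin{equation}\label{e.avoid}
|\omega_{y'}(f^ip_y)|\ge20t\quad\text{whenever $1\le i\le L'$ and $f^ip_y$ is within $50$ of $y'\in Y$.}
\end{equation}
To see that this is possible, note that a pair $(i,y')$ matters only if $f^iy$ is within $53$ of $y'$. By (T1) there are at most $P$ such times $i$. By a volume comparison there are at most $m$ such points $y'$ for each of them. For each pair we have $\omega_{y'}(f^ip_{y,z})=\pm z+\mathrm{const}+O(\kappa)$, so the pair excludes an interval of length at most $41t$. Finally $41tPm<1$. For the other points of $Y$ we set $z_y=1$.

\medskip\noindent\emph{The displacement.} For $y\in Y$ define, in the chart at $y$,
$$w_y=V(y)\Big(\min\Big\{(1-t^2)(z_y-c),\ \frac{\omega_y}{t}\Big\}-|u|\Big),\qquad\text{and let}\quad w=\max\big\{0,\max_{y\in Y}w_y\big\}.$$
Where $w_y>0$ we have $|s|<6$, $-4<c<2$ and $|u|<6$. Such a point is in the \emph{basin} of $y$ if the minimum equals the first term. It is in the \emph{wall} of $y$ if the minimum equals the second term, and then $0<\omega_y<6t$. Up to $o(1)$, the function $w_y$ is $t^{-1}$-Lipschitz, and its derivative along $\be$ is $-(1-t^2)$ in the basin and $t^{-1}$ in the wall.

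Let $\tilde w\ge0$ be obtained by mollifying $w$ at a scale $\varrho\le\kappa^3\min_YV$. For small $\varrho$, the derivative of $\tilde w$ at a point is, up to $o(1)$, an average of derivatives of $w$ on the ball of radius $\varrho$. Let $S\subset N$ be the support of $\tilde w$. On $S$ we have $|\tilde w-w|=O(\kappa^3)V$.

Let $\Phi$ be the flow of $\be$. For $0\le\theta\le1$, define $H_\theta(x)=\Phi^{\theta\tilde w(x)}(x)$ on $S$, and $H_\theta=\mathrm{id}$ elsewhere. Since $1+\theta D\tilde w(\be)\ge t^2-o(1)$, these maps are diffeomorphisms, and they preserve $S$. Write $H=H_1$. Using (T1), define
$$g=f^{l+1}\circ H_{(l+1)/L}\circ H_{l/L}^{-1}\circ f^{-l}\quad\text{on }f^lS,\quad 0\le l<L,$$
and $g=f$ elsewhere. Then $g^L=f^L\circ H$ on $S$. We call the $L$ steps that follow a visit to $S$ a \emph{passage}. Along the passage starting at $x_0$,
\begin{equation}\label{e.move}
\dist(gx,fx)=O(\tilde w(x_0)),\qquad\text{and $V(x)$, $V(fx)$ are comparable to $V(x_0)$.}
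\end{equation}
In particular $g$ is $O(r)$-close to $f$ in the $C^0$ topology. It coincides with $f$ on a neighborhood of $q_j$ independent of $r$. Let $J$ be the continuous function equal to $\log(1+D\tilde w(\be))$ on $S$ and to $0$ elsewhere.

\begin{lemma}\label{l.exponent}
We have $g\in\cV$. Every $g$-invariant probability measure $\mu$ on $\La_g$ satisfies
$$\lambda_j(\mu)=\int(\vf+J)\,d\mu+o(1).$$
\end{lemma}

\begin{proof}
We have $DH_\theta=I+\theta\,\be\otimes D\tilde w+o(1)$, and therefore
$$D(H_{\theta+1/L}\circ H_\theta^{-1})=I+\frac{\be\otimes D\tilde w}{L\,(1+\theta D\tilde w(\be))}+o(1).$$
The middle term has norm at most $2t^{-3}/L$ for $|\cdot|$. Conjugation by $Df^l$ preserves the size of its restriction to the center, and multiplies its restrictions to the other two bundles by at most $b^l$. Passing from $|\cdot|$ to $\|\cdot\|$ divides the latter by $b^L$. By \eqref{e.L}, $f^{-1}\circ g$ is $\varepsilon$-close to the identity. So $g\in\cV$.

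The set $\La_g$ lies in an $o(1)$-neighborhood of $\La_f$. The same formulas show that $Dg\,\be(x)=\alpha(x)\be(gx)+o(1)$ on $\La_g$. Here $\log|\alpha|=\vf+o(1)$ outside the passages, and along a passage the sums of $\log|\alpha|$ and of $\vf+J$ differ by $o(1)$. It remains to see that $\be$ is $o(1)$-close to the bundle $E_j$ of $g$.

Decompose $\be$ in the splitting of $g$, and consider the ratio of its $F_j$-component to its $E_j$-component, in the norm $\|\cdot\|$. This ratio is bounded on $\La_g$. By domination, from $x$ to $gx$ it is multiplied by at least a fixed factor larger than $1$, up to an additive $o(1)$. Its supremum is therefore $o(1)$. The remaining component is treated in the same way with $g^{-1}$.
\end{proof}

\subsection{Leaves which do not escape avoid the basins}

\begin{lemma}\label{l.leaves}
\begin{enumerate}
\item We have $B_g\subset Q'$. If a point of $A_g$ is within $20$ of $y\in Y_1$, then $\sigma^{2L'}y$ is defined.
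\item At points of $A_g\cap N$, vectors tangent to the leaves satisfy $|v^s|+|v^c|\le\frac12t^4|v^u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion holds for small $r$ by Lemma~\ref{l.B}(3). By \eqref{e.move}, the $g$-orbit of the given point stays at bounded distance from $\sigma^iy$ as long as the latter is defined and $i\le2L'$. Suppose that the second assertion fails for a sequence $r\to0$. We get points of the sets $A_g$ which are $O(r)$-close to $Y_1\setminus Q'$. A limit point $x$ lies outside $Q'$. Its backward $f$-orbit stays in $\overline U$, and its forward orbit stays in $Q$ by Lemma~\ref{l.scale}(3). So $x\in\La_f$, and Lemma~\ref{l.B}(3) gives $x\in B_f\subset Q'$, a contradiction.

(2) The backward orbit of such a point stays in $U$, and the point itself is $o(1)$-close to $\La_f$. Since $\La_f$ is the maximal invariant set in $\overline U$, the whole backward orbit is $o(1)$-close to $\La_f$. Along it the leaf is tangent to $\cC_j$, so its slope $\beta=\sup(|v^s|+|v^c|)/|v^u|$ is bounded. A step outside the passages changes $\beta$ into at most $\lambda\beta+o(1)$. A complete passage changes it into at most $2t^{-1}\lambda^L(\beta+1)+o(1)\le\frac14t^4(\beta+1)+o(1)$. By (T1), a point of $N$ is not in the middle of a passage. The bound follows by iterating from the distant past.
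\end{proof}

We say that $x\in A_g$ is \emph{caught at $y\in Y$} if, in the chart at $y$,
$$u(x)=0,\qquad|s(x)|\le7,\qquad|c(x)|\le5,\qquad|c(Hx)-z_y|\le t .$$

\begin{lemma}\label{l.slide}
Let $x\in A_g$. Suppose that some point $\hat x$ with $\dist(x,\hat x)\le\varrho$ lies in the basin of $y$ and satisfies $w(\hat x)=w_y(\hat x)$. Then the point $x'$ of the local leaf of $x$ with $u(x')=0$ is caught at $y$, and $w(x')\ge w(\hat x)-8t^3V(y)$.
\end{lemma}

\begin{proof}
Write $\hat x=(s,c,u)$ and $\hat x'=(s,c,0)$. From $\hat x$ to $\hat x'$, the function $w_y$ increases by exactly $|u|V(y)$, while every other $w_{y'}$ increases by at most $(|u|+o(1))V(y)$. Hence
$$w(\hat x')=\big((1-t^2)(z_y-c)+o(1)\big)V(y)\qquad\text{and}\qquad w(\hat x')\ge w(\hat x).$$
By Lemma~\ref{l.leaves}(2), the leaf is a graph over the $u$-coordinate, and $x'$ is within $4t^4$ of $\hat x'$. So $w(x')$ and $\tilde w(x')$ differ from $w(\hat x')$ by at most $8t^3V(y)$. It follows that $|c(Hx')-z_y|\le t^2|c-z_y|+9t^3\le t$.
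\end{proof}

\begin{lemma}\label{l.caught}
No point of $A_g$ is caught.
\end{lemma}

\begin{proof}
Suppose that $x$ is caught at $y$. By Lemma~\ref{l.leaves}, $\sigma^{2L'}y$ is defined. Let $n\ge1$ be the first time at which $g^nx\in N$ and $w(g^nx)\ge t^2V(g^nx)$, with $n=\infty$ if there is none.

\smallskip\noindent\emph{Step 1: $n\le L'$.} Let $\hat g=f\circ H$. The points $g^ix$ and $\hat g^ix$ coincide whenever one of them lies in $N$. For $L\le i\le\min\{n,L'\}$, the coordinates of $\hat g^ix$ and of $f^ip_y$ differ by at most
\begin{equation}\label{e.follow}
t\ \text{ in }s,\qquad 3t\ \text{ in }c,\qquad o(1)\ \text{ in }u .
\end{equation}
Indeed, $Hx$ differs from $p_y$ by at most $8$, $t$ and $o(1)$ in these coordinates. The $s$-difference is then multiplied by at most $\lambda^L$. There are at most $P$ intermediate visits to $S$, and each of them moves the point by at most $2t^2$ along $\be$.

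Take the time $i$ and the point $y'$ given by (T2) for the positive direction at $y$. By (T1), $i>L$. If $i\le n$, then in the chart at $y'$ the point $g^ix$ satisfies $|s|,|u|\le0.1$ and $-2.1\le c\le-0.9$. So $w_{y'}(g^ix)\ge V(y')$. In all cases $n\le i\le L'$.

\smallskip\noindent\emph{Step 2: there are no walls along the way.} Let $1\le i\le n$ with $g^ix\in N$. Let $R_i$ be the set of points whose $(s,c)$-coordinates are within $t$ of those of $g^ix$, and whose $u$-coordinate is within $10$. If $w_{y'}$ is positive somewhere on $R_i$, then $f^ip_y$ is within $50$ of $y'$. By \eqref{e.avoid} and \eqref{e.follow}, we then have $|\omega_{y'}|\ge13t$ on $R_i$. So $R_i$ meets no wall. Consequently, at points whose $\varrho$-neighborhood lies in $R_i$,
\begin{equation}\label{e.J}
J\le o(1),\qquad\text{and}\qquad J=2\log t+o(1)\ \text{ if }w\ge t^2V/2 .
\end{equation}

In particular the maximum defining $w(g^nx)$ is attained in a basin, say that of $y_1$. Lemma~\ref{l.slide} gives a point $x_1$ on the local leaf of $g^nx$, at $u$-distance less than $7$, which is caught at $y_1$ and satisfies $w(x_1)\ge(t^2-9t^3)V(y_1)$.

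\smallskip\noindent\emph{Step 3: iteration.} Starting from $(x_0,y_0)=(x,y)$ and repeating, we get points $x_a$ caught at $y_a$, and times $n_a\le L'$, for all $a\ge0$. Let $\Delta_a$ be the closed piece of leaf of $u$-radius $t^4$ around $x_a$. Let $\Delta'_a$ be the piece of $u$-radius $8$ around $g^{n_a}x_a$. It contains $\Delta_{a+1}$.

Suppose that $1\le l\le n_a$ and that $g^{-l}\Delta_a'$ comes within $20$ of $Y$. By (T1), $l>L$. The perturbation changes $u$-coordinates only by $o(1)$, so $g^{-l}\Delta'_a$ has $u$-diameter at most $16\lambda^L+o(1)\le3t^5$. It is connected, so by Lemma~\ref{l.leaves}(2) its diameter is less than $t^4$. For $l=n_a$ this gives $g^{-n_a}\Delta_{a+1}\subset\Delta_a$.

Hence there is $x_*\in\Delta_0$ whose orbit visits $\Delta_1,\Delta_2,\dots$ at the times $n_0,\ n_0+n_1,\dots$. It lies in $A_g\cap\La_g=B_g$. By the diameter bound, \eqref{e.J} applies at all its visits to $S$ at positive times. Moreover $w\ge t^2V/2$ on $\Delta_a$ for $a\ge1$. By Lemma~\ref{l.scale}(4), the sum of $\vf+J$ along its orbit from $\Delta_a$ to $\Delta_{a+1}$ is therefore at most
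$$\log V(y_{a+1})-\log V(y_a)+2\log t+O(\kappa)\qquad(a\ge1).$$
Since $Y$ is finite, the Birkhoff averages of $\vf+J$ at $x_*$ have upper limit at most $-1/L'$. By Lemma~\ref{l.exponent}, $B_g$ carries an invariant measure with $\lambda_j<0$. This contradicts Lemma~\ref{l.B}(2).
\end{proof}

\subsection{End of the proof of Proposition~\ref{p.main}}
Let $S^+=\{x\in S: w(x)\ge\kappa^2V(x)\}$. By Lemmas~\ref{l.slide} and \ref{l.caught}, within distance $\varrho$ of $B_g$ a positive value of $w$ can only be attained in a wall. Moreover $w>0$ within distance $\varrho$ of $S^+$. Therefore
\begin{equation}\label{e.gain}
J\ge-o(1)\ \text{ on }B_g,\qquad J\ge1\ \text{ on }B_g\cap S^+ .
\end{equation}
Let $\mu$ be an ergodic measure of $g$ on $B_g$. We claim that
\begin{equation}\label{e.loss}
\int\vf\,d\mu\ \ge\ \eta-O(\kappa^3)-O(\kappa)\,\mu(S^+).
\end{equation}

On $B_g\cap\{V=0\}$ we have $g=f$, and this set is forward invariant by Lemma~\ref{l.scale}(1). So its measure is $0$ or $1$. Suppose that it is $1$. If $\int\vf\,d\mu<\eta$, then almost every orbit contains a point such that $S_n\vf\le\eta n$ for all $n$. This contradicts Lemma~\ref{l.scale}(2), so \eqref{e.loss} holds in this case.

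Suppose now that $V>0$ almost everywhere. Lemma~\ref{l.scale}(1) and the inequality $\vf\ge-\eta$ give
$$\log V(fx)-\log V(x)\le\vf(x)-\eta+2\eta\,\mathbf 1_{\{V=r\}}(x).$$
Since $V$ is $\kappa$-Lipschitz, \eqref{e.move} shows that $\log V(gx)-\log V(fx)$ is $O(\kappa)$ along passages which start in $S^+$, and $O(\kappa^3)$ along the other passages. It vanishes outside the passages. The coboundary $\log V\circ g-\log V$ is thus bounded above, so it is integrable with integral zero. Hence
$$\int\vf\,d\mu\ge\eta-2\eta\,\mu\{V=r\}-O(\kappa)\,\mu(S^+)-O(\kappa^3).$$

It remains to bound $\mu\{V=r\}$. Let $x\in B_g$ with $V(x)=r$, and let $y\in Y_1$ be within $\kappa r$ of $x$. By Lemma~\ref{l.leaves}, $\sigma^{2L'}y$ is defined. Suppose that $g^ix\notin S^+$ for all $-L<i\le L'$. By \eqref{e.move}, $g^ix$ is then within $O(\kappa)$ of $\sigma^iy$ for $0\le i\le L'$. By (T2), one of these points is within $1/40$ of some $y'\in Y$, where $w_{y'}\ge V(y')/2$. That point lies in $S^+$, a contradiction. So $\mu\{V=r\}\le(L+L')\mu(S^+)$, and \eqref{e.loss} follows.

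Combining Lemma~\ref{l.exponent}, \eqref{e.gain} and \eqref{e.loss}, we get
$$\lambda_j(\mu)\ \ge\ \kappa^2-O(\kappa^3)-o(1)+(1-O(\kappa))\,\mu(S^+)\ \ge\ \kappa^2/2 .$$
This holds for every ergodic measure on the compact set $B_g$. So $E_j$ is uniformly expanded on $B_g$.\qed

\section{The closure of the ergodic measures: proof of Theorem~\ref{thmA}}

Let $f$ satisfy the conclusions of Theorem~\ref{thmB}, and suppose that Proposition~\ref{p.flip} holds for $f$ and $f^{-1}$. No further perturbation is needed.

Two hyperbolic periodic orbits of type $j$ are homoclinically related, so they lie in a common basic set of $\La_f$. By \cite{S} and \eqref{e.per}, the set $\overline{\cM_j(f)}=\overline{\cM_{Per,j}(f)}$ is convex. It contains all the invariant measures of the basic sets of type $j$.

\subsection{Closing heteroclinic orbits}

\begin{lemma}\label{l.close}
Let $\Ga\subset\La_f$ be a basic set of type $j$. For infinitely many $n$, let $\cZ_n\subset\La_f$ be a non-empty finite set. Assume that the following hold uniformly in $z\in\cZ_n$:
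\begin{itemize}
\item[(i)] $f^{-i}z$ and $f^{n+i}z$ tend to $\Ga$ as $i\to\infty$, uniformly in $n$;
\item[(ii)] $\frac1n\sum_{i<n}\delta_{f^iz}\to\nu$ as $n\to\infty$;
\item[(iii)] $\max_{l\le n}S_l\vf_j(z)\le o(n)$ and $\min_{l\le n}S_l\vf_{j+1}(f^{n-l}z)\ge-o(n)$ as $n\to\infty$.
\end{itemize}
Then $\nu\in\overline{\cM_j(f)}$. Suppose in addition that the sets $\cZ_n$ are $(n,\delta_0)$-separated for a fixed $\delta_0>0$, and that $\liminf\frac1n\log\#\cZ_n\ge h_0$. Then $\nu$ is a limit of measures $\nu_l\in\cM_j(f)$ with $\liminf h(\nu_l)\ge h_0$.
\end{lemma}

\begin{proof}
The change of metric \eqref{e.average} modifies Birkhoff sums by bounded amounts. So we may assume that $\vf_j\le-c$ and $\vf_{j+1}\ge c$ near $\Ga$, for some $c>0$. Fix a small $\alpha>0$, and extend each segment $z,\dots,f^nz$ by $\lfloor\alpha n\rfloor$ iterates at both ends. By (i) and (iii), for large $n$ the extended segments are $(c\alpha/6)$-quasi-hyperbolic. Their endpoints tend to $\Ga$.

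Fix a small $\delta>0$ and let $\delta'$ be given by Lemma~\ref{l.shadow}. Keeping a proportion of $\cZ_n$ which is bounded below independently of $n$, we may assume that all the initial points are within $\delta'/3$ of each other, and likewise for the final points. Since $\Ga$ is transitive, one orbit segment of bounded length in $\Ga$ joins the final points to the initial points, with jumps smaller than $\delta'$. We obtain pseudo-periodic loops of a common length $(1+2\alpha)n+O(1)$, which can be concatenated freely.

The orbits which $\delta$-shadow some concatenation form a non-empty compact invariant subset of $\La_f$. For small $\delta$, its invariant measures satisfy $\int\vf_j<0<\int\vf_{j+1}$. They are as close to $\nu$ as we wish when $\alpha$ and $\delta$ are small and $n$ is large. This proves the first assertion. In the separated case take $\delta<\delta_0/3$. The topological entropy of the set is then at least $(\log\#\cZ_n-O(1))/((1+2\alpha)n+O(1))$, and the variational principle gives the second assertion.
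\end{proof}

\subsection{Approximation of non-hyperbolic ergodic measures}

\begin{proposition}\label{p.approx}
Item (3) of Theorem~\ref{thmA} holds. In particular $\overline{\cM_j^*(f)}\subset\overline{\cM_{j-1}(f)}\cap\overline{\cM_j(f)}$.
\end{proposition}

\begin{proof}
Let $\mu\in\cM^*_j(f)$. We treat the type $j-1$; the type $j$ is obtained by using $f^{-1}$. Let $p$ be a periodic orbit in $\Ga_j$, and let $P^u,P^s$ be sets of positive measure as in (U2).

By Theorem~\ref{thmB}, the unstable manifold of almost every point crosses $W^s(q_j)$. By the inclination lemma, one of its iterates contains a disc of $\fD_j$. Passing to backward iterates in $P^u$, and using that $\fD_j$ is open, we find a compact set $K^u\subset P^u$ of positive measure and an integer $a$ with the following property. If a disc is $C^1$-close to $W^u_{loc}(x)$ for some $x\in K^u$, then its image by $f^a$ contains a disc of $\fD_j$.

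In the same way, there is a compact set $K^s\subset P^s$ of positive measure such that, for $x\in K^s$, the manifold $W^s_{loc}(x)$ meets a fixed compact part of $W^u(p)$ at a point $y(x)$. By Egorov's theorem, we may assume that the empirical measures converge to $\mu$ uniformly on $K^s$. By ergodicity, there are infinitely many $n$ for which $K_n=K^s\cap f^{-n}K^u$ has measure at least $\mu(K^s)\mu(K^u)/2$.

Let $x\in K_n$. The point $y(x)$ lies in $\La_f$, and $W^u(p)$ is tangent there to $E_j\oplus F_j$. So $W^u(p)$ contains a disc $\Delta$ of fixed radius and dimension $\dim F_j$, centered at $y(x)$ and tangent to $\cC_j$. By (U2), for large $n$ the set $f^n\Delta$ contains a disc close to $W^u_{loc}(f^nx)$. This disc contains a point $f^nz(x)$ whose forward orbit converges to $\Ga_j$, uniformly in $x$ and $n$. Then $z(x)\in\La_f$, and there are constants $C>0$ and $\theta<1$ such that
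$$\dist(f^iz(x),f^ix)\le C\theta^{\min\{i,\,n-i\}},\qquad 0\le i\le n .$$
We have $\int\vf_{j-1}\,d\mu<0=\int\vf_j\,d\mu$, and the Birkhoff averages converge uniformly on $K^s$. So the points $z(x)$ satisfy (i)--(iii) of Lemma~\ref{l.close} for $\nu=\mu$ and the basic set $\Ga_j$, of type $j-1$.

Let $h_0<h(\mu)$. By Katok's entropy formula \cite{K}, there is $\delta_0>0$ such that, for large $n$ as above, $K_n$ contains an $(n,3\delta_0)$-separated set with at least $e^{h_0n}$ points. Choose $i_0$ with $C\theta^{i_0}<\delta_0$. A fixed proportion of these points stay within $\delta_0$ of each other during the first and last $i_0$ steps. They are separated at some intermediate time, so the corresponding points $z(x)$ are $(n,\delta_0)$-separated. Lemma~\ref{l.close} concludes the proof.
\end{proof}

\subsection{Measures with vanishing mean center exponent}
Let $C_j=\overline{\cM_j(f)}\cap\{\lambda_j=0\}$. The first half of the next proof is the argument of \cite[Section 5]{BZ}.

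\begin{lemma}\label{l.segment}
For every $\mu\in\overline{\cM_j(f)}$ there are an invariant measure $\xi$ on $\Ga_j$ and $\alpha\in[0,1)$ such that $(1-\alpha)\mu+\alpha\xi\in C_j$. Moreover $\alpha\le C|\lambda_j(\mu)|$, where $C$ does not depend on $\mu$.
\end{lemma}

\begin{proof}
Given $\xi$, the number $\alpha$ is determined by $(1-\alpha)\lambda_j(\mu)+\alpha\lambda_j(\xi)=0$. Since $\lambda_j$ is bounded below by a positive constant on the measures of $\Ga_j$, the bound on $\alpha$ is automatic. By compactness, it suffices to treat the measure $\mu$ of a periodic orbit $\gamma$ of type $j$.

By Theorem~\ref{thmB}, some basic set $\Ga$ contains $\gamma$ and $q_j$, and $W^u(\gamma)$ contains a disc $\Delta_0\in\fD_j$. Choose discs $\Delta_n\in\fD_j$ with $\Delta_{n}\subset f\Delta_{n-1}$. Let $z_n\in\Delta_0$ be such that $f^nz_n$ lies in $\Delta_n$ and in the compact part of $W^s(q_j)$ given by Proposition~\ref{p.flip}. For any neighborhood of $\Ga_j$, the segment $z_n,\dots,f^nz_n$ lies in it except for a bounded number of points. Along a subsequence, its empirical measures converge to a measure $\xi$ on $\Ga_j$.

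Let $\alpha$ correspond to $\xi$, and extend the segment backwards by $\lfloor(1-\alpha)n/\alpha\rfloor$ iterates. The empirical measures of the extended segments converge to $(1-\alpha)\mu+\alpha\xi$. Up to $o(n)$, the partial sums of $\vf_j$ first decrease, then increase, and end at $0$. The bundle $F_j$ is uniformly expanded on both $\gamma$ and $\Ga_j$. So Lemma~\ref{l.close} applies with the basic set $\Ga$.
\end{proof}

\begin{proposition}\label{p.baire}
The ergodic measures are residual in $C_j$. In particular $C_j\subset\overline{\cM_j^*(f)}$.
\end{proposition}

\begin{proof}
For a continuous function $\psi$ with $|\psi|\le1$, let
$$v_\psi(\nu)=\inf_n\int\Big(\frac{S_n\psi}{n}\Big)^2d\nu-\Big(\int\psi\,d\nu\Big)^2 .$$
This function of $\nu$ is upper semicontinuous, and it equals the variance of the Birkhoff limit of $\psi$. An invariant measure is ergodic if $v_\psi$ vanishes at it for a countable dense set of $\psi$. By Baire's theorem, it suffices to show that each open set $\{v_\psi<\epsilon\}$ is dense in the compact set $C_j$.

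Let $\mu\in C_j$ be the limit of periodic measures $\mu_n$ of type $j$. Lemma~\ref{l.segment} gives measures $\nu_n=(1-\alpha_n)\mu_n+\alpha_n\xi_n\in C_j$ with $\alpha_n\to0$. Hence $\nu_n\to\mu$. The Birkhoff limit of $\psi$ is constant on a set of $\nu_n$-measure at least $1-\alpha_n$, so $v_\psi(\nu_n)\le4\alpha_n$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thmA}}
We have $\lambda_j\ge0$ on $\overline{\cM_{j-1}(f)}$ and $\lambda_j\le0$ on $\overline{\cM_j(f)}$. Propositions~\ref{p.approx} and \ref{p.baire} therefore give
$$\overline{\cM_j^*(f)}\subset\overline{\cM_{j-1}(f)}\cap\overline{\cM_j(f)}\subset C_j\subset\overline{\cM_j^*(f)} .$$
The same argument for $f^{-1}$ treats $\overline{\cM_{j-1}(f)}\cap\{\lambda_j=0\}$. This proves item (1).

For item (2), let $\mu\in\overline{\cM_j(f)}$, and let $\xi$ and $\nu=(1-\alpha)\mu+\alpha\xi$ be given by Lemma~\ref{l.segment}. By item (1), $\nu$ belongs to both convex sets $\overline{\cM_j(f)}$ and $\overline{\cM_{j-1}(f)}$. So the first contains $[\mu,\nu]$ and the second contains $[\nu,\xi]$. The set $\Ga_j'$ is obtained in the same way from $f^{-1}$. Item (3) is Proposition~\ref{p.approx}.\qed

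\section{Tame diffeomorphisms far from tangencies: proof of Corollary~\ref{corC}}\label{s.tame}

Take a generic diffeomorphism in a given open set of tame diffeomorphisms far from tangencies. It has finitely many chain recurrence classes. By \cite{CSY}, each of them has a dominated splitting $E_0\oplus E_1\oplus\dots\oplus E_k\oplus E_{k+1}$, with $E_0$ contracted, $E_{k+1}$ expanded and the other bundles one dimensional. Choose small disjoint filtrating neighborhoods of the classes. By tameness, for nearby diffeomorphisms the maximal invariant sets in these neighborhoods are exactly the chain recurrence classes. We treat the classes one at a time, shrinking the open set of diffeomorphisms at each step.

If $E_1$ is uniformly contracted, we add it to $E_0$ and start again. Otherwise some ergodic measure has $\lambda_1\ge0$. The ergodic closing lemma \cite{M1} and Franks' lemma \cite{F} then give a perturbation with a hyperbolic periodic orbit of type $0$ in the filtrating neighborhood, and this orbit persists. We do the same with $E_k$.

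After finitely many steps, either the class is a hyperbolic basic set, or it is an isolated partially hyperbolic class in the sense of Section 2. The three conclusions hold for this class, by \cite{S} in the first case and by Theorems~\ref{thmA} and \ref{thmB} in the second. Every ergodic measure is supported on one of the finitely many classes, so the corollary follows.\qed

\end{document}
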